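\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfF}{\mathfrak{F}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\DX}{\Delta_jX}
\newcommand{\sumj}{\sum_{j=1}^n}
\newcommand{\tz}{\theta_0}
\newcommand{\tes}{\hat\theta_n}
\newcommand{\aes}{\hat\alpha_n}
\newcommand{\ges}{\hat\gamma_n}
\newcommand{\cil}{\xrightarrow{\mathcal L}}
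\newcommand{\cip}{\xrightarrow{p}}
\newcommand{\gqaic}{\mathrm{GQAIC}}
\newcommand{\gqbic}{\mathrm{GQBIC}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[A short proof for Gaussian quasi-information criteria]
{A short proof of the asymptotics of Gaussian quasi-information criteria for ergodic L\'evy driven SDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eguchi and Masuda introduced the Gaussian quasi-AIC and quasi-BIC for an ergodic L\'evy driven stochastic differential equation observed at high frequency. We give a short, self-contained proof of their results: the convergence of moments of the two-stage estimator, the bias formulae, the free-energy expansions, and the selection probabilities. All of them follow from one uniform law of large numbers and one deterministic lemma on maximizers. No large deviation inequality, weak convergence of random fields, or Bernstein--von Mises argument is needed. The proof also sharpens the remainder in the drift bias and removes a restriction on the sampling design.
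\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the $d$-dimensional solution of the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=A(X_t)\,dt+C(X_{t-})\,dZ_t,
\end{equation}
driven by an $r$-dimensional L\'evy process $Z$ of unknown law that is independent of $X_0$. The data are the values of $X$ at the times $t_j=jh$, $0\le j\le n$, where $h=h_n$ satisfies
\[
T_n:=nh\to\infty,\qquad nh^2\to0 .
\]
From these data one has to choose among finitely many parametric candidates $c_1,\dots,c_{M_1}$ for $C$ and $a_1,\dots,a_{M_2}$ for $A$.

For this purpose Eguchi and Masuda \cite{EM} built two criteria, GQAIC and GQBIC, from a two-stage Gaussian quasi-likelihood function (GQLF). Their main result is the asymptotic justification of these criteria, and in particular of an unusual factor $1/h$ in the penalties for the scale. It consists of the bias formulae \cite[Theorem 3.3]{EM}, the free-energy expansions \cite[Theorems 4.1 and 4.2]{EM}, and the selection probabilities \cite[Theorems 5.1--5.3]{EM}. These rest on the convergence of moments of the estimator \cite[Theorem 2.5]{EM}. Our objective is to prove all of these statements directly from the assumptions.

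In \cite{EM}, the convergence of moments is referred to the arguments of \cite{Mas13} and \cite{MU17}, and through them to Yoshida's polynomial type large deviation inequality \cite{Yos11}. The free energies are treated separately, by the Bernstein--von Mises argument of \cite{JKM19}. The simplified theory in \cite{Yos21} still obtains its tail bound from \cite{Yos11}, and the recent study \cite{Che26} of switching L\'evy driven SDE also goes through a large deviation inequality.

Our starting point is that the identifiability condition of \cite{EM} is a \emph{global} quadratic growth condition. Let $\ep_n$ be the $C^2$-distance between the normalized GQLF and its limit. The mean value theorem then gives
\[
|\tes-\tz|\le \mathrm{const}\cdot\ep_n\qquad\text{for every sample}.
\]
So the moments of the estimator are bounded by those of $\ep_n$, with no tail estimate and no preliminary proof of consistency. Taylor's formula gives the other ingredients pathwise as well: expansions of the estimator and of the maximal GQLF with errors $\ep_n^2$ and $\ep_n^3$, and a two-sided quadratic bound that yields the free energies. What remains is to show that $\ep_n$ is of order $T_n^{-1/2}$ and that the score is asymptotically normal. Beyond It\^o calculus, we quote only Rosenthal's inequality, Sobolev's inequality and the martingale central limit theorem.

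The individual tools are known. The displayed inequality is the Lipschitz stability of optimizers under quadratic growth; see Bonnans and Shapiro \cite[Proposition 4.32]{BS00}. Deterministic expansions of $M$-estimators have been developed by Kuchibhotla \cite{Kuc18} and Spokoiny \cite{Spo25}. Other routes to moment convergence that avoid \cite{Yos11} are due to Nishiyama \cite{Nis10}, to Negri and Nishiyama \cite{NN17}, and, for diffusions under polynomial restrictions on the step size, to Nguyen \cite{Ngu26}. Our probabilistic lemmas are condensed versions of estimates in \cite[Section 4.1]{Mas13}, and we use Sobolev's inequality as in \cite{Mas13,Yos11}. The contribution here is the reduction of the results of \cite{EM} to these few steps.

Three improvements come with the proof. The remainder in the drift bias is $O(T_n^{-1/2})$ instead of $o(1)$. The free-energy expansions do not need the condition $T_n\gtrsim n^{c}$ for some $c>0$. The consistency of GQBIC does not need nested candidates. We also state a non-degeneracy condition that is used tacitly in two of the selection results of \cite{EM} and cannot be omitted from them; see Remark \ref{rem:nondeg}.

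Section \ref{sec:pre} describes the setting and the estimator. The results on GQAIC, on GQBIC and on model comparison are stated in Sections \ref{sec:aic}, \ref{sec:bic} and \ref{sec:sel}. Section \ref{sec:proofs} contains all the proofs.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}

For tensors $M,N$ of the same shape, $M[N]$ is the sum of the products of corresponding entries, and $|M|=M[M]^{1/2}$. Let $(\mcf_t)$ be the usual filtration generated by $X_0$ and $Z$, and let $\nu$ be the L\'evy measure of $Z$. We write $E_{j-1}=E[\,\cdot\,|\mcf_{t_{j-1}}]$, $\DX=X_{t_j}-X_{t_{j-1}}$ and $f_{j-1}(\theta)=f(X_{t_{j-1}},\theta)$. We abbreviate $T=T_n$ and take $n$ so large that $T\ge1$ and $nh^2=Th\le1$.

The symbol $\lesssim$ means $\le$ up to a nonrandom constant factor. We write $\zeta=O^*(r_n)$ if $\|\zeta\|_{L^q}\lesssim r_n$ for each $q\ge1$, uniformly in $n$ and in any time index. Such bounds are preserved by conditional expectations, and they multiply by H\"older's inequality. Polynomial growth always refers to $x$ and is uniform in the parameter.

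Until Section \ref{sec:sel} we work with one pair of coefficients $a(x,\al)$ and $c(x,\gam)$. The parameter $\theta=(\al,\gam)$ ranges over the closure of $\Theta=\Theta_\al\times\Theta_\gam$, where $\Theta_\al\subset\R^{p_\al}$ and $\Theta_\gam\subset\R^{p_\gam}$ are bounded convex domains. The pair is correctly specified: $A=a(\cdot,\al_0)$ and $C=c(\cdot,\gam_0)$ for some $\tz=(\al_0,\gam_0)\in\Theta$. Put $S=cc^\top$.

\subsection{Two-stage Gaussian quasi-likelihood estimation}

The four assumptions of this section are those of \cite{EM}.

\begin{ass}[Moments]\label{a1}
$Z_1$ has mean zero, covariance matrix $I_r$, and moments of all orders.
\end{ass}

\begin{ass}[Smoothness and non-degeneracy]\label{a2}
The functions $a$ and $c$ are globally Lipschitz in $x$, uniformly in $\theta$. Their derivatives $\p_x^i\p_\theta^l$, $0\le i\le2$, $0\le l\le4$, are continuous, extend continuously to $\overline\Theta$ for each $x$, and have polynomial growth. The function $\lambda_{\min}(S)^{-1}$ also has polynomial growth.
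\end{ass}

\begin{ass}[Stability]\label{a3}
There is a probability measure $\pi$ with the following property. For every $q>0$ there is $\rho>0$ such that the transition semigroup of $X$ satisfies
\[
\sup_{|f|\le 1+|\cdot|^q}|P_tf(x)-\pi(f)|\lesssim e^{-\rho t}(1+|x|^q),\qquad t\ge0,\ x\in\R^d,
\]
where $\pi(f)=\int f\,d\pi$. Moreover, $\sup_{t}E|X_t|^q<\infty$ for every $q>0$.
\end{ass}

The GQLFs of the two stages are
\begin{align*}
\HH_{1,n}(\gam)&=-\frac12\sumj\Big\{\log\det S_{j-1}(\gam)+\frac1hS_{j-1}^{-1}(\gam)\big[(\DX)^{\otimes2}\big]\Big\},\\
\HH_{2,n}(\theta)&=\sumj S_{j-1}^{-1}(\gam)\Big[\Big(\DX-\frac h2a_{j-1}(\al)\Big)\otimes a_{j-1}(\al)\Big].
\end{align*}
We have dropped the Gaussian normalizing constant from $\HH_{1,n}$, since it cancels in every statement below. Let $\ges$ be a measurable maximizer of $\HH_{1,n}$ on $\overline\Theta_\gam$, let $\aes$ be one of $\HH_{2,n}(\cdot,\ges)$ on $\overline\Theta_\al$, and put $\tes=(\aes,\ges)$. The normalized GQLFs and their limits are
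\begin{align*}
\YY_{1,n}&=n^{-1}\HH_{1,n},&\YY_1(\gam)&=-\tfrac12\,\pi\big(\log\det S(\cdot,\gam)+S^{-1}(\cdot,\gam)[CC^\top]\big),\\
\YY_{2,n}&=T^{-1}\HH_{2,n},&\YY_2(\theta)&=\pi\big(S^{-1}(\cdot,\gam)\big[(A-\tfrac12a(\cdot,\al))\otimes a(\cdot,\al)\big]\big).
\end{align*}

\begin{ass}[Identifiability]\label{a4}
For some $\mu>0$ and all $\gam$ and $\al$,
\[
\YY_1(\gam_0)-\YY_1(\gam)\ge\mu|\gam-\gam_0|^2,\qquad
\YY_2(\al_0,\gam_0)-\YY_2(\al,\gam_0)\ge\mu|\al-\al_0|^2 .
\]
\end{ass}

Define the infinitesimal moments of $X$ by
\[
\kappa_1=A,\qquad \kappa_2=CC^\top,\qquad \kappa_k(x)=\int(C(x)z)^{\otimes k}\,\nu(dz)\quad(k\ge3),
\]
and set $\phi^k=S^{-1}\p_{\al_k}a$ and $\psi^k=\frac12S^{-1}(\p_{\gam_k}S)S^{-1}$. With all functions evaluated at $\tz$, the limit matrices of \cite{EM} are
\begin{align*}
\Gam_\al^{kl}&=\pi(\phi^k[\p_{\al_l}a])=\pi\big((\phi^k\otimes\phi^l)[\kappa_2]\big),&
\Gam_\gam^{kl}&=\pi(\psi^k[\p_{\gam_l}S]),\\
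W_{\al\gam}^{kl}&=\pi\big((\phi^k\otimes\psi^l)[\kappa_3]\big),&
W_\gam^{kl}&=\pi\big((\psi^k\otimes\psi^l)[\kappa_4]\big),
\end{align*}
\[
\Gam=\begin{pmatrix}\Gam_\al&0\\0&\Gam_\gam\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}\Gam_\al&W_{\al\gam}\\W_{\al\gam}^\top&W_\gam\end{pmatrix},\qquad
V=\Gam^{-1}\Sigma\Gam^{-1}.
\]
Differentiation gives, at every $\theta$,
\begin{equation}\label{grad}
\p_{\gam_k}\YY_1=\pi(\psi^k[CC^\top-S]),\qquad \p_{\al_k}\YY_2=\pi(\phi^k[A-a]).
\end{equation}
Hence $\Gam_\gam=-\p_\gam^2\YY_1(\gam_0)$ and $\Gam_\al=-\p_\al^2\YY_2(\tz)$, and $\Gam\ge2\mu I$ by Assumption \ref{a4}.

For the empirical versions, evaluate all functions at $(X_{t_{j-1}},\tes)$, put $e_j=\DX-ha_{j-1}(\aes)$, and let
\begin{align*}
\hat\Gam_{\al,n}^{kl}&=\frac1n\sumj\phi^k[\p_{\al_l}a],&
\hat\Gam_{\gam,n}^{kl}&=\frac1n\sumj\psi^k[\p_{\gam_l}S],\\
\hat W_{\al\gam,n}^{kl}&=\frac1T\sumj\phi^k[e_j]\,\psi^l[e_j^{\otimes2}],&
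\hat W_{\gam,n}^{kl}&=\frac1T\sumj\psi^k[e_j^{\otimes2}]\,\psi^l[e_j^{\otimes2}].
\end{align*}
These blocks form $\hat\Gam_n$, $\hat\Sigma_n$ and $\hat V_n$ in the same way. The inverse of a singular matrix is read in the Moore--Penrose sense.

\begin{thm}[{cf.\ \cite[Theorem 2.5]{EM}}]\label{thm:est}
Under Assumptions \ref{a1}--\ref{a4}, for every continuous $f$ of polynomial growth,
\[
E\big[f\big(\sqrt{T}(\tes-\tz)\big)\big]\to\int f\,dN(0,V).
\]
Moreover, $(\hat\Gam_n,\hat\Sigma_n,\hat V_n)\cip(\Gam,\Sigma,V)$. If $\Sigma$ is positive definite, then $\hat V_n^{-1/2}\sqrt T(\tes-\tz)\cil N(0,I)$.
\end{thm}

\section{Gaussian quasi-AIC}\label{sec:aic}

Akaike's bias compares the fitted GQLF with its expectation on an independent copy of the data. That expectation is $\bar\HH_{i,n}(\tes)$, where $\bar\HH_{i,n}(\theta)=E[\HH_{i,n}(\theta)]$ for nonrandom $\theta$. The biases considered in \cite{EM} are therefore
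\begin{align*}
\mfb_{\gam,n}&=hE\big[(\HH_{1,n}-\bar\HH_{1,n})(\ges)\big],\\
\mfb_{\al,n}&=E\big[(\HH_{2,n}-\bar\HH_{2,n})(\aes,\ges)\big],\qquad
\mfb_{A,n}=E\big[(\HH_{2,n}-\bar\HH_{2,n})(\al_0,\ges)\big].
\end{align*}
By linearity, the joint GQLF $\HH_{1,n}+\HH_{2,n}$ has bias $\mfb_n=h^{-1}\mfb_{\gam,n}+\mfb_{\al,n}$.

\begin{thm}[{cf.\ \cite[Theorem 3.3]{EM}}]\label{thm:aic}
Under Assumptions \ref{a1}--\ref{a4},
\[
\mfb_{\gam,n}=\tr(\Gam_\gam^{-1}W_\gam)+O(T^{-1/2}),\qquad
\mfb_{\al,n}=p_\al+\mfb_{A,n}+O(T^{-1/2}).
\]
\end{thm}

The term $\mfb_{A,n}$ is the same for all correctly specified drifts. This leads to the criteria
\[
\gqaic_{1,n}=-2\HH_{1,n}(\ges)+\frac2h\tr(\hat\Gam_{\gam,n}^{-1}\hat W_{\gam,n}),\qquad
\gqaic_{2,n}=-2\HH_{2,n}(\tes)+2p_\al .
\]
In \cite[Theorem 3.3]{EM} it is also assumed that $E[\tr(\hat\Gam_{\gam,n}^{-1}\hat W_{\gam,n})]\to\tr(\Gam_\gam^{-1}W_\gam)$. This makes the empirical trace asymptotically unbiased for $\mfb_{\gam,n}$, but the expansions do not require it.

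\section{Gaussian quasi-BIC}\label{sec:bic}

Let $\varpi_1$ and $\varpi_2$ be bounded continuous prior densities on $\Theta_\gam$ and $\Theta_\al$, positive at $\gam_0$ and $\al_0$. The free energies, the first of them at inverse temperature $\beta>0$, are
\[
\mfF_{1,n}(\beta)=-\frac1{n\beta}\log\int_{\Theta_\gam}e^{\beta\HH_{1,n}(\gam)}\varpi_1(\gam)\,d\gam,\qquad
\mfF_{2,n}=-\frac1T\log\int_{\Theta_\al}e^{\HH_{2,n}(\al,\ges)}\varpi_2(\al)\,d\al .
\]

\begin{thm}[{cf.\ \cite[Theorems 4.1 and 4.2]{EM}}]\label{thm:bic}
Under Assumptions \ref{a1}--\ref{a4}, for every sequence $\beta_n\ge1/n$,
\begin{align*}
\mfF_{1,n}(\beta_n)&=-\frac1n\HH_{1,n}(\ges)+\frac{p_\gam}{2n\beta_n}\log(n\beta_n)+O_p\Big(\frac1{n\beta_n}\Big),\\
\mfF_{2,n}&=-\frac1T\HH_{2,n}(\tes)+\frac{p_\al}{2T}\log T+O_p\Big(\frac1T\Big).
\end{align*}
\end{thm}

The cases treated in \cite{EM} are $\beta_n=h$ and $\beta_n=1$. They give, respectively,
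\[
\gqbic_{1,n}=-2\HH_{1,n}(\ges)+\frac{p_\gam}h\log T,\qquad
\gqbic^\sharp_{1,n}=-2\HH_{1,n}(\ges)+p_\gam\log n .
\]
At the second stage both are followed by $\gqbic_{2,n}=-2\HH_{2,n}(\tes)+p_\al\log T$.

\section{Model comparison and asymptotic selection probabilities}\label{sec:sel}

We return to the lists of candidates and indicate the candidate by a superscript. Let $\mfM_1$ and $\mfM_2$ be the index sets of the correctly specified scales and drifts, both nonempty. Fix $m_i^*\in\mfM_i$ of smallest parameter dimension.

\begin{ass}[Candidates]\label{a5}
Assumptions \ref{a1}--\ref{a3} hold for all candidates, and Assumption \ref{a4} holds for the correctly specified ones. Moreover,
\begin{align*}
\max_\gam\YY_1^{(m_1)}(\gam)&<\max_\gam\YY_1^{(m_1^*)}(\gam)&&(m_1\notin\mfM_1),\\
\max_\al\YY_2^{(m_2|m_1)}(\al,\gam_0)&<\max_\al\YY_2^{(m_2^*|m_1)}(\al,\gam_0)&&(m_1\in\mfM_1,\ m_2\notin\mfM_2).
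\end{align*}
\end{ass}

The inequalities say that $\mfM_i$ is the set of indices maximizing the limit contrast, as in the setting of \cite[Section 5]{EM}. Smoothness of a misspecified candidate serves only to prove that its maximal normalized GQLF converges to the left-hand side. That convergence is taken for granted in \cite{EM}, and it may be assumed instead.

We call $m_i^*$ \emph{nested} in $m_i$ if its dimension is smaller and its GQLF is the composition of that of $m_i$ with a map $\vartheta\mapsto F\vartheta+b$ between the parameter spaces, where $F^\top F=I$. Here the GQLF is $\HH_{1,n}$ for $i=1$ and $\HH_{2,n}(\cdot,\ges)$ for $i=2$.

Let $\IC$ be one of $\gqaic$, $\gqbic$ and $\gqbic^\sharp$, and let $\hat m_{1,n}$ minimize $\IC_{1,n}^{(m_1)}$. For competitors $m_1$ and $m_2$, put
\[
R_{1,n}=\IC_{1,n}^{(m_1^*)}-\IC_{1,n}^{(m_1)},\qquad
R_{2,n}=\IC_{2,n}^{(m_2^*|\hat m_{1,n})}-\IC_{2,n}^{(m_2|\hat m_{1,n})}.
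\]
Thus $m_i^*$ is preferred when $R_{i,n}<0$. Starred quantities belong to $m_i^*$ and unstarred ones to $m_i$. Let $\delta$ be the dimension of $m_i$ minus that of $m_i^*$.

\begin{thm}[{cf.\ \cite[Theorems 5.1--5.3]{EM}}]\label{thm:sel}
Under Assumption \ref{a5} the following hold, with $i\in\{1,2\}$.
\begin{itemize}
\item[(i)] If $m_i\notin\mfM_i$, then $P(R_{i,n}<0)\to1$ for each of the three criteria.
\item[(ii)] If $m_i\in\mfM_i$ and $\delta>0$, then $P(R_{i,n}<0)\to1$ for $\gqbic$.
\item[(iii)] Let $m_1^*$ be nested in $m_1\in\mfM_1$. Put $G=\Gam_\gam^{-1}-F(F^\top\Gam_\gam F)^{-1}F^\top$, and suppose that the eigenvalues $\lambda_k$ of $W_\gam^{1/2}GW_\gam^{1/2}$ are not all zero. Then, for $\gqaic$,
\[
P(R_{1,n}>0)\to P\Big(\sum_k\lambda_k\chi_k^2>2\tr(\Gam_\gam^{-1}W_\gam)-2\tr\big((\Gam_\gam^*)^{-1}W_\gam^*\big)\Big)>0,
\]
where the $\chi_k^2$ are independent $\chi^2(1)$ variables. For $\gqbic^\sharp$, $P(R_{1,n}>0)\to1$.
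\item[(iv)] Let $m_2^*$ be nested in $m_2\in\mfM_2$. Then $P(R_{2,n}>0)\to P(\chi^2(\delta)>2\delta)>0$ for $\gqaic$.
\end{itemize}
\end{thm}

In \cite{EM} the limit in (iv) is written with a weighted sum, as in (iii). We shall see that $\delta$ of the weights equal one and the others vanish.

\begin{rem}\label{rem:nondeg}
The condition on the $\lambda_k$ in (iii) is not stated in \cite{EM}, but it is needed there too. If all $\lambda_k$ vanish, then so does the threshold, and the positivity claimed for $\gqaic$ reads $P(0>0)>0$. This happens when $Z$ is a Wiener process, and in that case the claim for $\gqbic^\sharp$ fails as well (Remark \ref{rem:wiener}). The condition holds whenever $W_\gam$ is positive definite. An example is $d=r=1$ with $\nu\ne0$, where $W_\gam=\frac12\int z^4\nu(dz)\,\Gam_\gam$.
\end{rem}

\section{Proofs}\label{sec:proofs}

We use three textbook results. In the first two, $(\zeta_j)$ is a finite martingale difference sequence for a filtration $(\mathcal G_j)$.
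\begin{itemize}
\item \emph{Rosenthal's inequality} \cite[Theorem 2.12]{HH80}. For $q\ge2$, with a constant depending only on $q$,
\[
E\Big|\sum_j\zeta_j\Big|^q\lesssim E\Big(\sum_jE[\zeta_j^2|\mathcal G_{j-1}]\Big)^{q/2}+\sum_jE|\zeta_j|^q .
\]
\item \emph{The martingale central limit theorem} (\cite[Corollary 3.1 and the remarks after it]{HH80} with the Cram\'er--Wold device). For a vector-valued array, if $\sum_jE[\zeta_j^{\otimes2}|\mathcal G_{j-1}]$ converges in probability to a nonrandom $\Sigma$ and $\sum_jE|\zeta_j|^4\to0$, then $\sum_j\zeta_j\cil N(0,\Sigma)$.
\item \emph{Sobolev's inequality} \cite[Theorem 4.12]{AF03}. If $\Theta$ is a bounded convex domain and $q>\dim\Theta$, then $\sup_\Theta|f|^q\lesssim\int_\Theta(|f|^q+|\p f|^q)\,d\theta$ for $f\in C^1(\overline\Theta)$.
\end{itemize}

\subsection{A deterministic lemma}

In this subsection $\Theta$ is any bounded convex domain and $\tz\in\Theta$.

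\begin{lem}\label{lem:det}
Let $Y_0\in C^3(\overline\Theta)$ satisfy $Y_0(\tz)-Y_0(\theta)\ge\mu|\theta-\tz|^2$ on $\overline\Theta$ for some $\mu>0$, and put $J=-\p^2Y_0(\tz)$. Let $Y\in C^2(\overline\Theta)$ satisfy $|\p^l(Y-Y_0)|\le\ep$ on $\overline\Theta$ for $l=1,2$. Let $\hat\theta$ maximize $Y$ on $\overline\Theta$, and put $v=\hat\theta-\tz$ and $s=\p Y(\tz)$. Then, with constants depending only on $(Y_0,\Theta,\mu)$:
\begin{itemize}
\item[(a)] $|v|\le\ep/\mu$;
\item[(b)] $|v-J^{-1}s|\lesssim\ep^2$ and $\big|2\{Y(\hat\theta)-Y(\tz)\}-J^{-1}[s^{\otimes2}]\big|\lesssim\ep^3$;
\item[(c)] if $\ep$ is small enough, then $|\theta-\hat\theta|^2\lesssim Y(\hat\theta)-Y(\theta)\lesssim|\theta-\hat\theta|^2$ for all $\theta\in\overline\Theta$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $Y(\hat\theta)\ge Y(\tz)$, the mean value theorem gives
\[
\mu|v|^2\le Y_0(\tz)-Y_0(\hat\theta)\le(Y-Y_0)(\hat\theta)-(Y-Y_0)(\tz)\le\ep|v| .
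\]

(b) The growth condition implies $\p Y_0(\tz)=0$ and $J\ge2\mu I$. So $|s|\le\ep$, and $w:=v-J^{-1}s$ satisfies $|w|\lesssim\ep$. By (a), $|\p^2Y+J|\lesssim\ep$ on the segment $[\tz,\hat\theta]$. If $\hat\theta\in\Theta$, then $0=\p Y(\hat\theta)=s-Jv+O(\ep^2)$, so $|w|\lesssim\ep^2$. If $\hat\theta\in\p\Theta$, then $\ep\ge\mu\dist(\tz,\p\Theta)$ by (a), so again $|w|\lesssim\ep\lesssim\ep^2$. Finally,
\[
2\{Y(\hat\theta)-Y(\tz)\}=2s[v]-J[v^{\otimes2}]+O(\ep^3)=J^{-1}[s^{\otimes2}]-J[w^{\otimes2}]+O(\ep^3),
\]
and $|w|^2\lesssim\ep\cdot\ep^2$.

(c) Choose a ball $B\subset\Theta$ with centre $\tz$ and radius $\varrho$ on which $-\p^2Y_0\ge\mu I$. For small $\ep$ we have $\hat\theta\in B$, hence $\p Y(\hat\theta)=0$; also $-\p^2Y\ge\mu I/2$ on $B$ and $|\p^2Y|\lesssim1$ on $\overline\Theta$. Taylor's formula at $\hat\theta$ gives the upper bound everywhere and the lower bound on $B$. For $\theta\notin B$ and small $\ep$,
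\[
Y(\hat\theta)-Y(\theta)\ge Y(\tz)-Y(\theta)\ge\mu\varrho^2-\ep\diam\Theta\ge\mu\varrho^2/2\gtrsim|\theta-\hat\theta|^2 .\qedhere
\]
\end{proof}

\subsection{Moment estimates}

\begin{lem}\label{lem:step}
For every integer $k\ge1$, $E_{j-1}[(\DX)^{\otimes k}]=h\kappa_k(X_{t_{j-1}})+O^*(h^2)$.
\end{lem}

\begin{proof}
Let $Q$ be the covariance matrix of the Gaussian part of $Z$. By Assumption \ref{a1}, $Q+\int z^{\otimes2}\nu(dz)=I_r$ and $\int|z|^q\nu(dz)<\infty$ for $q\ge2$. Let $\mathcal P$ be the class of $C^2$ functions whose derivatives of orders $0,1,2$ have polynomial growth. For $f\in\mathcal P$, the function
\[
\mca f=\p f[A]+\tfrac12\p^2f[CQC^\top]+\int\big\{f(\cdot+Cz)-f-\p f[Cz]\big\}\,\nu(dz)
\]
has polynomial growth. By It\^o's formula and the moment bound in Assumption \ref{a3}, $f(X_t)-\int_0^t\mca f(X_u)\,du$ is a square-integrable martingale.

If $f$ is a polynomial, its Taylor series is finite, and $\mca f=\sum_{l\ge1}\p^lf[\kappa_l]/l!$. This again belongs to $\mathcal P$, by Assumption \ref{a2}. We may thus use the martingale property twice:
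\[
E[f(X_{t+h})|\mcf_t]-f(X_t)-h\mca f(X_t)=\int_0^h(h-u)E[\mca^2f(X_{t+u})|\mcf_t]\,du=O^*(h^2).
\]
By linearity this extends to polynomials whose coefficients are $\mcf_t$-measurable and $O^*(1)$. Apply it to the entries of $f(y)=(y-X_t)^{\otimes k}$, for which $f(X_t)=0$ and $\mca f(X_t)=\kappa_k(X_t)$.
\end{proof}

Put $\xi_j^{k}=(\DX)^{\otimes k}$ for $k\ge1$. To include Riemann sums, put also $\xi_j^0=h$ and $\kappa_0=1$.

\begin{lem}\label{lem:lln}
Let $k\ge0$, and let $g(x,\theta)$ be a measurable tensor of order $k$ with $g(x,\cdot)\in C^1(\overline\Theta)$, such that $g$ and $\p_\theta g$ have polynomial growth. Then
\[
\sup_\theta\bigg|\frac1T\sumj g_{j-1}(\theta)[\xi_j^k]-\pi\big(g(\cdot,\theta)[\kappa_k]\big)\bigg|=O^*(T^{-1/2}).
\]
\end{lem}

\begin{proof}
By Sobolev's inequality and Fubini's theorem, it suffices to prove the bound for $g$ and $\p_\theta g$ at fixed $\theta$, with constants depending only on their growth. So we drop $\theta$ and put $\eta_j=g_{j-1}[\xi_j^k]$, $f=g[\kappa_k]$ and $\bar f=f-\pi(f)$. Then
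\[
\sumj\eta_j-T\pi(f)=\sumj(\eta_j-E_{j-1}\eta_j)+\sumj(E_{j-1}\eta_j-hf_{j-1})+h\sumj\bar f_{j-1}.
\]
The first two sums vanish if $k=0$. If $k\ge1$, Lemma \ref{lem:step} at order $kq$ gives $E_{j-1}[\eta_j^q]=O^*(h)$ for every even $q$. By Rosenthal's inequality, the $q$th moment of the first sum is then $\lesssim T^{q/2}+T\lesssim T^{q/2}$. The second sum is $O^*(nh^2)=O^*(1)$ by Lemma \ref{lem:step}.

Call the last term $U$, and consider the martingale $U_i=E[U|\mcf_i]$ at the integer times $0\le i\le\lceil T\rceil$, which ends at $U$. Fix $q\ge2$. The Markov property and Assumption \ref{a3} give
\[
\big\|E[\bar f(X_t)|\mcf_u]\big\|_{L^q}\lesssim e^{-\rho(t-u)},\qquad t,u\ge0,
\]
the case $u>t$ being trivial. In $U_i-U_{i-1}$ the summands with $t_{j-1}\le i-1$ cancel, so
\[
\|U_i-U_{i-1}\|_{L^q}\lesssim h\sum_{j:\,t_{j-1}>i-1}e^{-\rho(t_{j-1}-i)}\lesssim1 .
\]
Likewise $\|U_0\|_{L^q}\lesssim1$. Rosenthal's inequality now gives $\|U\|_{L^q}\lesssim\sqrt T$.
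\end{proof}

The functions $\YY_{1,n}$, $\YY_{2,n}$ and their derivatives are sums of averages of this kind with $k\le2$. Hence
\begin{equation}\label{eps}
\ep_n:=\max_{i=1,2}\ \max_{l=0,1,2}\ \sup_\theta\big|\p_\theta^l(\YY_{i,n}-\YY_i)\big|=O^*(T^{-1/2}).
\end{equation}
The proof of \eqref{eps} applies equally to misspecified candidates.

Define the score by $\Xi_n=(\Xi_{\al,n},\Xi_{\gam,n})=\sqrt T\,\big(\p_\al\YY_{2,n}(\tz),\,\p_\gam\YY_{1,n}(\gam_0)\big)$. By \eqref{grad} and \eqref{eps}, $\Xi_n=O^*(1)$.

\begin{lem}\label{lem:score}
$\Xi_n\cil N(0,\Sigma)$ and $\Cov(\Xi_n)=\Sigma+O(T^{-1/2})$.
\end{lem}

\begin{proof}
With all functions evaluated at $(X_{t_{j-1}},\tz)$, the components of $\sqrt T\,\Xi_n$ are
\[
\sumj\phi^k[\xi_j^1-h\kappa_1]\qquad\text{and}\qquad\sumj\psi^l[\xi_j^2-h\kappa_2].
\]
Let $\eta_j$ be the vector with components $\phi^k[\xi_j^1]$ and $\psi^l[\xi_j^2]$, and let $\zeta_j=\eta_j-E_{j-1}\eta_j$. Lemma \ref{lem:step} gives
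\begin{equation}\label{score}
\sqrt T\,\Xi_n=\sumj\zeta_j+O^*(nh^2),\qquad
E_{j-1}[\zeta_j^{\otimes2}]=h\sigma_{j-1}+O^*(h^2),\qquad E|\zeta_j|^4\lesssim h .
\end{equation}
Here $\sigma$ is the symmetric matrix function with blocks $(\phi^k\otimes\phi^l)[\kappa_2]$, $(\phi^k\otimes\psi^l)[\kappa_3]$ and $(\psi^k\otimes\psi^l)[\kappa_4]$, so that $\pi(\sigma)=\Sigma$. By Lemma \ref{lem:lln} with $k=0$, and since $h\le1/T$,
\[
\frac1T\sumj E_{j-1}[\zeta_j^{\otimes2}]=\Sigma+O^*(T^{-1/2}),\qquad \frac1{T^2}\sumj E|\zeta_j|^4\lesssim\frac1T .
\]
Thus $T^{-1/2}\sum_j\zeta_j$ converges in law to $N(0,\Sigma)$ and has covariance $\Sigma+O(T^{-1/2})$. It differs from $\Xi_n$ by $O^*(T^{-1/2})$, so both claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:est}}

We apply Lemma \ref{lem:det} to the two pairs
\begin{equation}\label{pairs}
(Y,Y_0)=(\YY_{1,n},\YY_1)\qquad\text{and}\qquad(Y,Y_0)=\big(\YY_{2,n}(\cdot,\ges),\YY_2(\cdot,\gam_0)\big).
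\end{equation}
For the first pair, $\ep=\ep_n$, $J=\Gam_\gam$ and $s=T^{-1/2}\Xi_{\gam,n}$. In particular $|\ges-\gam_0|\le\ep_n/\mu$. Since $\YY_2\in C^3(\overline\Theta)$, the second pair then satisfies the hypotheses with $\ep$ a constant multiple of $\ep_n$ and $J=\Gam_\al$. By \eqref{grad}, $\p_\al\YY_2(\al_0,\gam)=0$ for every $\gam$. So for the second pair
\begin{equation}\label{orth}
s=\p_\al(\YY_{2,n}-\YY_2)(\al_0,\ges)=\p_\al(\YY_{2,n}-\YY_2)(\tz)+O(\ep_n^2)=T^{-1/2}\Xi_{\al,n}+O(\ep_n^2).
\end{equation}
Write $\hat u_n=(\hat u_{\al,n},\hat u_{\gam,n})=\sqrt T(\tes-\tz)$ and
\[
\Lambda_{\gam,n}=2h\{\HH_{1,n}(\ges)-\HH_{1,n}(\gam_0)\},\qquad
\Lambda_{\al,n}=2\{\HH_{2,n}(\aes,\ges)-\HH_{2,n}(\al_0,\ges)\}.
\]
Lemma \ref{lem:det}(b) and \eqref{eps} yield, for $\iota\in\{\al,\gam\}$,
\begin{equation}\label{exp}
\hat u_{\iota,n}=\Gam_\iota^{-1}\Xi_{\iota,n}+O^*(T^{-1/2}),\qquad
\Lambda_{\iota,n}=\Gam_\iota^{-1}[\Xi_{\iota,n}^{\otimes2}]+O^*(T^{-1/2}).
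\end{equation}
Hence $\hat u_n$ is bounded in every $L^q$, and $\hat u_n\cil N(0,V)$ by Lemma \ref{lem:score}. The convergence of moments follows by uniform integrability.

In the matrices $\hat W$, expand the powers of $e_j=\DX-ha_{j-1}(\aes)$. By Lemma \ref{lem:lln}, the terms containing a factor $ha_{j-1}$ contribute $O^*(h)$, uniformly in the parameter. Up to this error, each entry of $\hat\Gam_n$ and $\hat\Sigma_n$ is an average as in Lemma \ref{lem:lln}, with $k\in\{0,3,4\}$, evaluated at $\tes$. Its uniform limit is continuous in $\theta$ and equals the corresponding entry of $\Gam$ or $\Sigma$ at $\tz$. This proves consistency, and Slutsky's lemma gives the last claim. The argument also shows that $\hat W_{\gam,n}\cip W_\gam$ whichever drift candidate and value of $\al$ are used in $e_j$. \qed

\subsection{Proof of Theorem \ref{thm:aic}}

Let $D_i(\theta)=\YY_{i,n}(\theta)-E[\YY_{i,n}(\theta)]$. Since $E[D_1(\gam_0)]=0$,
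\[
\mfb_{\gam,n}=TE[D_1(\ges)-D_1(\gam_0)],\qquad
\mfb_{\al,n}-\mfb_{A,n}=TE[D_2(\aes,\ges)-D_2(\al_0,\ges)].
\]
We have $\sup_\theta|\p_\theta^2D_i|\le\ep_n+E\ep_n=O^*(T^{-1/2})$. Expand each $D_i$ to first order at $\tz$. The two quantities above become, for $\iota=\gam$ and $\iota=\al$ respectively,
\[
E\big[(\Xi_{\iota,n}-E\Xi_{\iota,n})^\top\hat u_{\iota,n}\big]+O(T^{-1/2})
=\tr\big(\Gam_\iota^{-1}\Cov(\Xi_{\iota,n})\big)+O(T^{-1/2}),
\]
where we used \eqref{exp}. By Lemma \ref{lem:score}, the covariances equal $W_\gam$ and $\Gam_\al$ up to $O(T^{-1/2})$. \qed

\subsection{Proof of Theorem \ref{thm:bic}}

Take the first pair in \eqref{pairs} with $(N,k,\varpi)=(n\beta_n,p_\gam,\varpi_1)$, or the second with $(N,k,\varpi)=(T,p_\al,\varpi_2)$. In the notation of Lemma \ref{lem:det}, the free energy equals
\[
-Y(\hat\theta)-\frac1N\log\mathcal I,\qquad \mathcal I=\int e^{-N\{Y(\hat\theta)-Y(\theta)\}}\varpi(\theta)\,d\theta .
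\]
Choose $\varrho>0$ such that the ball of radius $2\varrho$ about the true value lies in the parameter space and $\varpi$ is bounded away from zero on it. By \eqref{eps}, with probability tending to one, $|v|\le\varrho$ and Lemma \ref{lem:det}(c) applies.

On this event the lower bound in (c) dominates $\mathcal I$ by a Gaussian integral, so $\mathcal I\lesssim N^{-k/2}$. Since $N\ge1$, the upper bound in (c) shows that the integrand is $\gtrsim1$ on the ball $|\theta-\hat\theta|\le\varrho N^{-1/2}$, so $\mathcal I\gtrsim N^{-k/2}$. Therefore $\log\mathcal I=-\frac k2\log N+O_p(1)$. \qed

\subsection{Proof of Theorem \ref{thm:sel}}

(i) All penalties are nonnegative; for $\gqaic_{1,n}$ this is because $\hat\Gam_{\gam,n}$ and $\hat W_{\gam,n}$ are positive semidefinite. The penalty of $m_1^*$ is $o_p(n)$, by Theorem \ref{thm:est} in the case of $\gqaic$. So \eqref{eps} gives
\[
R_{1,n}/n\le2\big(\max\YY_1^{(m_1)}-\max\YY_1^{(m_1^*)}\big)+o_p(1),
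\]
and the constant on the right is negative. This proves the case $i=1$, and hence
\begin{equation}\label{mhat}
P(\hat m_{1,n}\in\mfM_1)\to1 .
\end{equation}
For each fixed scale in $\mfM_1$ we have $\ges\cip\gam_0$, so the same argument applies to the drift, with $T$ in place of $n$. As $\mfM_1$ is finite, \eqref{mhat} gives the case $i=2$.

\smallskip
(ii) Put $L_n=\Lambda_{\iota,n}-\Lambda_{\iota,n}^*$, where $\iota=\gam$ if $i=1$ and $\iota=\al$ if $i=2$. In the latter case we use the scale $\hat m_{1,n}$ and work on the event in \eqref{mhat}. Correctly specified candidates have the same GQLF at their true parameters. Hence $hR_{1,n}$, respectively $R_{2,n}$, equals $L_n-\tau_n$, with $\tau_n$ as follows:
\[
\begin{array}{l|cc}
 & i=1 & i=2\\ \hline
\gqaic & 2\tr(\Gam_\gam^{-1}W_\gam)-2\tr((\Gam_\gam^*)^{-1}W_\gam^*)+o_p(1) & 2\delta\\
\gqbic & \delta\log T & \delta\log T\\
\gqbic^\sharp & \delta h\log n & \delta\log T
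\end{array}
\]
By \eqref{exp},
\begin{equation}\label{L}
L_n=\Gam_\iota^{-1}[\Xi_{\iota,n}^{\otimes2}]-(\Gam_\iota^*)^{-1}[(\Xi_{\iota,n}^*)^{\otimes2}]+o_p(1).
\end{equation}
The random choice of the scale is harmless here. Indeed, $\Xi_{\al,n}$ and $\Gam_\al$ involve the scale only through $CC^\top$, so they are the same for all of the finitely many scales in $\mfM_1$. Thus $L_n=O_p(1)$, while $\delta\log T\to\infty$.

\smallskip
(iii) and (iv). Letting $n\to\infty$ in the nesting identity gives $Y_0^*(\vartheta)=Y_0(F\vartheta+b)$ for the limits in \eqref{pairs}. The functions $Y_0^*$ and $Y_0$ take the same value at their true parameters. By Assumption \ref{a4}, the affine map therefore sends one true parameter to the other. The chain rule, with \eqref{orth} if $\iota=\al$, gives
\[
\Gam_\iota^*=F^\top\Gam_\iota F,\qquad \Xi_{\iota,n}^*=F^\top\Xi_{\iota,n}+o_p(1).
\]
Set $W_\al=\Gam_\al$ and $G_\iota=\Gam_\iota^{-1}-F(F^\top\Gam_\iota F)^{-1}F^\top$. By Lemma \ref{lem:score} and \eqref{L}, $W_\iota^*=F^\top W_\iota F$ and
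\[
L_n=G_\iota[\Xi_{\iota,n}^{\otimes2}]+o_p(1)\cil L:=\sum_k\lambda_k\chi_k^2,
\]
where the $\lambda_k$ are the eigenvalues of $W_\iota^{1/2}G_\iota W_\iota^{1/2}$. For $\gqaic$, it follows that $\tau_n\cip2\tr(G_\iota W_\iota)=2\sum_k\lambda_k$.

The matrix $\Gam_\iota^{1/2}G_\iota\Gam_\iota^{1/2}$ is the orthogonal projection onto the orthogonal complement of the range of $\Gam_\iota^{1/2}F$, and it has rank $\delta$. For $\iota=\al$ this says that $L\sim\chi^2(\delta)$, which proves (iv). For $\iota=\gam$ it shows that all $\lambda_k\ge0$. As they are not all zero, $L$ has a continuous law with unbounded support, and $L>0$ almost surely. Both claims of (iii) follow, the second because $nh^2\to0$ implies $h\log n\to0$. \qed

\begin{rem}[Wiener noise]\label{rem:wiener}
If $\nu=0$, then $\kappa_4=0$ and $W_\gam=0$, and \eqref{score} gives $E|\Xi_{\gam,n}|^2\lesssim h+Th^2\lesssim h$. For small $\ep$, the concavity on $B$ in the proof of Lemma \ref{lem:det}(c) gives $Y(\hat\theta)-Y(\tz)\le s[v]-\mu|v|^2/4\le|s|^2/\mu$. Hence $\HH_{1,n}(\ges)-\HH_{1,n}(\gam_0)=O_p(1)$ for every correctly specified scale. For $\gqbic^\sharp$, $m_1\in\mfM_1$ and $\delta>0$, we get $R_{1,n}=O_p(1)-\delta\log n$. So $P(R_{1,n}>0)$ tends to $0$ rather than $1$.
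\end{rem}

\end{document}
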